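\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\alt}{alt}

\begin{document}
\title{A perfect generalization of Capparelli's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the weighted words version of Capparelli's identity to an infinite product with four free parameters. This leads to a family of jagged overpartitions whose generating function is a product for every value of the parameter marking non-overlined parts, where Dousse and Lovejoy had products at two values. We show that essentially no other staircase has this property.
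\end{abstract}

\maketitle

\section{Introduction}

A partition of $n$ is a way of writing $n$ as a sum of positive integers, listed in non-increasing order. An identity of Rogers--Ramanujan type says that the partitions obeying certain difference conditions are as numerous as those obeying certain congruence conditions. Since the work of Lepowsky and Wilson \cite{LW}, affine Lie algebras have been a steady source of such identities. The following one was conjectured by Capparelli \cite{Ca1}.

\begin{theorem}[Capparelli's identity]\label{th:cap}
Consider the partitions of $n$ with no part $1$ in which two adjacent parts differ by at least $2$ when their sum is divisible by $3$, and by at least $4$ otherwise. They are equinumerous with the partitions of $n$ into parts congruent to $\pm2$ or $\pm3$ modulo $12$.
\end{theorem}

Andrews \cite{An} gave the first proof, and Lie-theoretic proofs followed in \cite{Ca2,TX}. Alladi, Andrews and Gordon \cite{AAG} found a version in three colors $a,b,u$, governed by the matrix
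\begin{equation}\label{eq:C}
C=\bordermatrix{ & a & b & u \cr a & 2 & 0 & 2 \cr b & 2 & 2 & 3 \cr u & 1 & 0 & 1}.
\end{equation}
Let $\lambda=(\lambda_1,\dots,\lambda_s)$ be a sequence of integers with colors $w_1,\dots,w_s$. We always put $\lambda_{s+1}=0$ and $w_{s+1}=a$, and we call
\[
\eps_p=\lambda_p-\lambda_{p+1}-C(w_p,w_{p+1})\qquad(1\le p\le s)
\]
the \emph{excess} at position $p$. We write $|\lambda|$ for the sum of the parts, $\alt(\lambda)=\lambda_1-\lambda_2+\cdots$ for their alternating sum, and $i$, $j$, $t$ for the numbers of parts colored $a$, $b$, $u$. As usual, $(x)_n=(x;q)_n=\prod_{m=0}^{n-1}(1-xq^m)$ and $(x_1,\dots,x_r;q)_n=(x_1;q)_n\cdots(x_r;q)_n$.

\begin{theorem}[Alladi--Andrews--Gordon \cite{AAG}]\label{th:aag}
Summing over the colored sequences with no negative excess, we have
\[
\sum_\lambda a^ib^jq^{|\lambda|}=(-q)_\infty(-aq^2,-bq^2;q^2)_\infty .
\]
\end{theorem}

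Dousse and Lovejoy \cite{DL} extended this to \emph{jagged overpartitions}. These are colored sequences in which parts may be overlined, with $\eps_p\ge0$ when $\lambda_p$ is overlined and $\eps_p\ge-1$ when it is not. Let $\OO$ be the set of all of them. Three subsets are studied in \cite{DL}.
\begin{itemize}
\item[$\OO_1$:] If the last $u$-part $\lambda_p$ equals the number of overlined parts among $\lambda_p,\dots,\lambda_s$, then $\lambda_s$ is overlined.
\item[$\OO_2$:] The last $j+t$ parts are overlined.
\item[$\OO_3$:] The last $t$ parts are overlined.
\end{itemize}

\begin{theorem}[Dousse--Lovejoy \cite{DL}]\label{th:DL}
Let
\[
\Sigma_d(a,b)=\sum_{i,j\ge0}\frac{q^{i^2+i+j^2+j-\binom{i+j+1}{2}}a^ib^jd^{i+j}(-q/d)_{i+j}}{(q^2;q^2)_i(q^2;q^2)_j}.
\]
With $d$ marking the non-overlined parts, the generating functions of $\OO_1$, $\OO_2$, $\OO_3$ are
\[
\frac{(-q)_\infty}{(dq)_\infty}\Sigma_d(a,b),\qquad(-q)_\infty(-bq^2;q^2)_\infty\Sigma_d(a,0),\qquad(-q)_\infty\Sigma_d(a,b).
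\]
They reduce to Theorem \ref{th:aag} at $d=0$. They are also products at $d=1$, because $\Sigma_1(a,b)=(-aq)_\infty(-bq)_\infty/(abq;q^2)_\infty$.
\end{theorem}

Dousse and Lovejoy point out that this is less than one has for Schur's theorem. There the overpartition version \cite{Lo} is ``perfect'', meaning that it is a product with $d$ left free.

Later work has taken other directions. Kanade and Russell \cite{KR} and Kur\c sung\"oz \cite{Ku} found double sums for Capparelli's partitions, and Berkovich and Uncu \cite{BU} found polynomial versions. Dousse \cite{Do} linked Theorem \ref{th:aag} to Primc's identity. Dousse and Konan \cite{DK}, and recently Alamoudi and Alladi \cite{AA}, placed it in infinite families with more colors. To our knowledge, none of this work gives a perfect version of Theorem \ref{th:DL}.

We keep the three colors and add two free parameters to the product. By a \emph{jagged partition} we mean a colored sequence with $\eps_p\ge-1$ for $p<s$ and $\eps_s\ge0$. Two adjacent parts $\lambda_p,\lambda_{p+1}$, where $p<s$, form a \emph{tight pair} if $\eps_p=-1$. Let $k(\lambda)$ be the largest number of pairwise disjoint tight pairs in $\lambda$. For any colored sequence, let
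\begin{equation}\label{eq:ell}
\ell(\lambda)=\alt(\lambda)-2\,\#\{\text{odd }p\le s:\ C(w_p,w_{p+1})\ge2\}.
\end{equation}

\begin{theorem}\label{th:main}
Summing over all jagged partitions, we have
\begin{equation}\label{eq:main}
\sum_\lambda a^ib^jc^{\ell(\lambda)}d^{k(\lambda)}q^{|\lambda|}
=\frac{(-aq^2,-bq^2,-adq^3/c,-bdq^3/c;q^2)_\infty}{(cq,\ dq^2,\ abdq^3/c;q^2)_\infty}.
\end{equation}
\end{theorem}

Theorem \ref{th:aag} is the case $c=1$, $d=0$. The parameter $c$ appears to be new even when $d=0$. The same argument gives a perfect generalization in the setting of \cite{DL}.

\begin{theorem}\label{th:perfect}
Let $\mathcal P$ be the set of jagged overpartitions whose non-overlined parts can be split into disjoint tight pairs. With $d$ marking the non-overlined parts, the generating function of $\mathcal P$ is
\[
\frac{(-q)_\infty(-aq^2,-bq^2,-ad^2q,-bd^2q;q^2)_\infty}{(d^2,\ abd^2q;q^2)_\infty}.
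\]
\end{theorem}

The three families of Dousse and Lovejoy also have product generating functions for all $d$, provided that $d$ marks another statistic. Given $\lambda\in\OO$, let $p_1>p_2>\cdots$ be the positions of the non-overlined parts among the first $i+j$ parts. Put $\alpha=p_1-p_2+p_3-\cdots$, and let $\beta$ be the number of non-overlined parts among the last $t$.

\begin{theorem}\label{th:three}
Give $\lambda$ the weight $a^ib^jd^{\alpha}e^{\beta}q^{|\lambda|}$, and put
\[
\Pi_d=\frac{(-aq^2,-bq^2,-adq,-bdq;q^2)_\infty}{(abdq;q^2)_\infty}.
\]
Then the generating functions of $\OO$, $\OO_1$, $\OO_2$, $\OO_3$ are
\[
\frac{(-q)_\infty}{(e)_\infty}\Pi_d,\qquad
\frac{(-q)_\infty}{(eq)_\infty}\Pi_d,\qquad
(-q)_\infty(-aq^2,-bq^2,-adq;q^2)_\infty,\qquad
(-q)_\infty\Pi_d .
\]
\end{theorem}

All the products in Theorem \ref{th:DL} are recovered at $d=e=0$ and $d=e=1$.

One would like to drop the pairing condition from Theorem \ref{th:perfect}. Our last theorem shows that it is forced as long as one works with staircases. Say that $F\in\C[[a,b,d,q]]$ with constant term $1$ has \emph{product type} if the exponents $(i,j,k)$ of the monomials $a^ib^jd^k$ occurring in $\log F$ lie on finitely many lines through the origin. This includes every finite product or quotient of symbols $(\pm a^ib^jd^kq^n;q^m)_\infty$.

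Let $f_s$ be the generating function, in $a,b,q$, of the jagged overpartitions with $s$ parts, none of them overlined. A \emph{staircase} is a sequence $m_s\in\C[[d,q]]$ tending formally to $0$, with $m_0=1$ and $m_s=q^{\binom{s+1}{2}}$ at $d=0$. The generalized staircase of \cite{DL,Lo} is $m_s=d^s(-q/d)_s$. More generally, any rule on overlines and excesses which ignores the colors, and keeps the fully overlined sequences, gives a staircase (see Section \ref{sec:unique}).

\begin{theorem}\label{th:unique}
\textup{(i)} For a staircase $(m_s)$, the series $\sum_s m_sf_s$ has product type if and only if
\begin{equation}\label{eq:unique}
\sum_{s\ge0}\frac{m_sz^s}{(q)_s}=\frac{(-zq)_\infty}{(\gamma d^rz^2;q^2)_\infty}
\end{equation}
for some $\gamma\in\C[[q]]$ and some integer $r\ge1$.

\textup{(ii)} For a complex number $d$, the series $\Sigma_d(a,b)$ has product type only when $d=0$ or $d=1$.
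\end{theorem}

The staircase of $\mathcal P$ is the case $\gamma d^r=d^2$ of \eqref{eq:unique}. Up to a change of the variable $d^2$, it is therefore the only perfect one.

Dilating Theorem \ref{th:main} gives statements about uncolored integers. In the first of these, the case $k=0$ consists of Capparelli's identity ($r=1$) and his second identity ($r=2$), in their forms with distinct parts.

\begin{corollary}\label{cor:1}
Let $r=1$ or $2$. Let $\mathcal C_r(n;k;i,j)$ count the sequences $(\lambda_1,\dots,\lambda_s)$ of positive integers with sum $n$ such that $\lambda_s\ne r$ and
\[
\lambda_p-\lambda_{p+1}\ge\begin{cases}-1&\text{if }3\mid\lambda_p+\lambda_{p+1},\\ 1&\text{otherwise}\end{cases}\qquad(p<s).
\]
Here $i$ (resp.\ $j$) parts are congruent to $1$ (resp.\ $2$) modulo $3$, and $k$ is the largest number of disjoint pairs of adjacent parts that break the difference conditions of Theorem \ref{th:cap}.

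Let $\mathcal D_r(n;k;i,j)$ count the partitions of $n$ with no part $r$ in which only multiples of $3$ may repeat and the odd multiples of $3$ come in two kinds, primed and unprimed. Here $i$ (resp.\ $j$) parts are primed or congruent to $1$ (resp.\ $2$) modulo $3$, and $k$ parts are primed or congruent to $0,\pm r$ modulo $6$.

Then $\mathcal C_r(n;k;i,j)=\mathcal D_r(n;k;i,j)$.
\end{corollary}

For the second, let $g(x,y)=0$ if $3$ divides both $x$ and $y$. Otherwise let $g(x,y)$ be the element of $\{2,4,6\}$ congruent to $x-y$ modulo $3$.

\begin{corollary}\label{cor:2}
Pad the partitions $\lambda$ of the first kind in Theorem \ref{th:cap} with zeros. The number of them with
\[
\sum_{p\text{ odd}}\bigl(\lambda_p-\lambda_{p+1}-g(\lambda_p,\lambda_{p+1})\bigr)=3\ell
\]
equals the number of partitions of $n$ into parts congruent to $\pm2,\pm3$ modulo $12$ with exactly $\ell$ odd parts.
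\end{corollary}

Section \ref{sec:words} treats the minimal colored sequences. In Section \ref{sec:paired} we add a paired staircase to them and obtain Theorems \ref{th:main} and \ref{th:perfect}. Theorems \ref{th:three} and \ref{th:unique} are proved in Sections \ref{sec:three} and \ref{sec:unique}. Section \ref{sec:ex} derives the corollaries and gives examples, and Section \ref{sec:end} lists some questions.

\section{Minimal sequences and Rogers--Szeg\H o polynomials}\label{sec:words}

From now on $Q=q^2$. We use the homogeneous Rogers--Szeg\H o polynomials in base $Q^{-1}$,
\[
H_N=H_N(a,b)=\sum_{i+j=N}\frac{(Q;Q)_N\,Q^{-ij}}{(Q;Q)_i(Q;Q)_j}\,a^ib^j .
\]
The two Pascal rules for Gaussian coefficients give
\begin{equation}\label{eq:pascal}
\begin{aligned}
H_N(a,b)&=aH_{N-1}(a,b)+bH_{N-1}(a/Q,b),\\
H_N(a/Q,b)&=aQ^{-N}H_{N-1}(a,b)+bH_{N-1}(a/Q,b).
\end{aligned}
\end{equation}
Over any field containing $\C(q)$, let $\Lambda$ be the map $\sum_N h_Nz^N\mapsto\sum_Nh_NH_N(a,b)$ on formal power series.

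The next lemma is known. Its second part is the classical $q$-Mehler formula, and we recall Liu's way of proving it \cite{Li}.

\begin{lemma}\label{lem:mehler}
A power series $S(a,b)$ is in the image of $\Lambda$ if and only if
\begin{equation}\label{eq:pde}
b\bigl(S(a,b)-S(a/Q,b)\bigr)=a\bigl(S(a,b)-S(a,b/Q)\bigr),
\end{equation}
and then $S=\Lambda S(z,0)$. In particular,
\begin{equation}\label{eq:mehler}
\Lambda(-xz,-yz;Q)_\infty=\frac{(-ax,-bx,-ay,-by;Q)_\infty}{(abxy/Q;Q)_\infty}.
\end{equation}
\end{lemma}

\begin{proof}
On coefficients, \eqref{eq:pde} reads $(1-Q^{-i-1})S_{i+1,j}=(1-Q^{-j-1})S_{i,j+1}$. Its solutions of each total degree $N$ thus form a line. Subtracting the equations \eqref{eq:pascal} and using the symmetry of $H_N$, we see that $H_N$ spans this line. Since $H_N(z,0)=z^N$, the first claim follows. If $S$ is the right-hand side of \eqref{eq:mehler}, then
\[
\frac{S(a,b)-S(a/Q,b)}{a}=-\frac{Q(x+y)+(a+b)xy}{Q^2-abxy}\,S(a,b).
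\]
This is symmetric in $a$ and $b$, so $S$ satisfies \eqref{eq:pde}.
\end{proof}

For a word $w=w_1\cdots w_s$ in the three colors, let $\nu(w)$ be the sequence with these colors and all excesses equal to $-1$. Define
\[
A_s=\sum_{w\in\{a,b,u\}^s}a^ib^jc^{\ell(\nu(w))}q^{|\nu(w)|}.
\]
Put $\xi=cq$ and $\eta=q/c$, and for $m\ge0$ put
\[
X_{2m}=Y_{2m}=Q^m,\qquad X_{2m+1}=\xi Q^m,\qquad Y_{2m+1}=\eta Q^m .
\]
Since $\xi\eta=Q$, we have
\begin{equation}\label{eq:shift}
X_p=\xi Y_{p-1},\qquad Y_p=\eta X_{p-1}\qquad(p\ge1).
\end{equation}
Finally, let $P_s(z)=\prod_{p=1}^s(1+zY_p)$. At $c=1$, the following lemma is equivalent to the count of minimal partitions in \cite{AAG}.

\begin{lemma}\label{lem:words}
For all $s\ge0$ we have $A_s=\Lambda P_s(z)$.
\end{lemma}

\begin{proof}
The successive differences of $\nu=\nu(w)$ are $E_p=C(w_p,w_{p+1})-1$. Hence $|\nu|=\sum_ppE_p$ and $\alt(\nu)=\sum_{p\text{ odd}}E_p$. By \eqref{eq:ell}, position $p$ contributes to $c^{\ell(\nu)}q^{|\nu|}$ the factor
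\[
X_p^{-1},\quad 1,\quad Y_p,\quad X_pY_p\qquad\text{for}\quad E_p=-1,\ 0,\ 1,\ 2,\ \text{respectively}.
\]
Let $B_s/X_s$ and $U_s$ be the sums defined like $A_s$, but with $w_{s+1}=b$ and $w_{s+1}=u$. Then $A_0=B_0=U_0=1$. Sorting the words by $w_s$ and using \eqref{eq:shift}, we find
\begin{align*}
A_s&=U_{s-1}+aY_sA_{s-1}+b\eta B_{s-1},\\
B_s&=U_{s-1}+aA_{s-1}+b\eta X_sB_{s-1},\\
U_s&=U_{s-1}+aY_sA_{s-1}+b\eta X_sB_{s-1}.
\end{align*}
With $H_N^*=\eta^NH_N(a/Q,b)$, the relations \eqref{eq:pascal} become
\begin{equation}\label{eq:pascal2}
H_N=aH_{N-1}+b\eta^{1-N}H^*_{N-1},\qquad H_N^*=a\xi^{-N}H_{N-1}+b\eta H_{N-1}^*.
\end{equation}
Let $\sigma_N$ be the $N$th elementary symmetric polynomial. We claim that
\begin{gather*}
A_s=\sum_{N\ge0}H_N\,\sigma_N(Y_1,\dots,Y_s),\qquad B_s=\sum_{N\ge0}H^*_N\,\sigma_N(X_1,\dots,X_s),\\
U_s=1+\sum_{N\ge1}\bigl(aH_{N-1}\sigma_N(Y_1,\dots,Y_s)+b\eta H^*_{N-1}\sigma_N(X_1,\dots,X_s)\bigr).
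\end{gather*}
The first of these formulas is the lemma. All three hold for $s=0$. If they hold for $s-1$, then for any $X$ and $Y$,
\begin{multline*}
U_{s-1}+aYA_{s-1}+b\eta XB_{s-1}\\
=1+\sum_{N\ge1}\bigl(aH_{N-1}\sigma_N(Y_1,\dots,Y_{s-1},Y)+b\eta H^*_{N-1}\sigma_N(X_1,\dots,X_{s-1},X)\bigr).
\end{multline*}
Taking $(X,Y)=(X_s,Y_s)$ gives the formula for $U_s$. By \eqref{eq:shift},
\begin{align*}
\sigma_N(X_1,\dots,X_{s-1},1)&=\eta^{-N}\sigma_N(Y_1,\dots,Y_s),\\
\sigma_N(Y_1,\dots,Y_{s-1},1)&=\xi^{-N}\sigma_N(X_1,\dots,X_s).
\end{align*}
So the choices $(X,Y)=(1,Y_s)$ and $(X_s,1)$, together with \eqref{eq:pascal2}, give the formulas for $A_s$ and $B_s$.
\end{proof}

Every colored sequence with color word $w$ is uniquely a partwise sum $\lambda=\nu(w)+\pi$, where $\pi$ is an uncolored sequence. With $\pi_{s+1}=0$, we have
\begin{equation}\label{eq:split}
\pi_p-\pi_{p+1}=\eps_p+1,\qquad|\lambda|=|\nu(w)|+|\pi|,\qquad\ell(\lambda)=\ell(\nu(w))+\alt(\pi).
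\end{equation}
All excesses are at least $-1$ exactly when $\pi$ is a partition into $s$ non-negative parts. Thus $f_s=A_s/(q)_s$ at $c=1$. Lemma \ref{lem:words} and the finite $q$-binomial theorem now give
\begin{equation}\label{eq:f}
f_s=\sum_{N+t=s}\frac{G_N}{(q)_t},\qquad\text{where}\quad G_N=\frac{q^{\binom{N+1}{2}}H_N(a,b)}{(q)_N}.
\end{equation}

The factor $1/(q)_t$ has a direct meaning, as in \cite[\S2]{DL}. Subtract $1$ from each $b$-part. The least allowed difference is then $1$ for the color pairs $aa$, $bb$, $au$, $bu$, and $0$ for the other five. The sequence is therefore non-increasing and non-negative, with the $u$-parts coming first among the parts of a given size. The remaining restrictions involve only the $a$- and $b$-parts. Hence the $u$-parts form an arbitrary partition into $t$ non-negative parts, chosen independently of the others.

\section{A paired staircase and the proofs of Theorems \ref{th:main} and \ref{th:perfect}}\label{sec:paired}

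Give an uncolored partition $\pi$ the weight $c^{\alt(\pi)}q^{|\pi|}$. A column of height $p$ in its Ferrers diagram has weight $X_p$. The partitions into $n$ distinct positive parts therefore have generating function $T_n=\prod_{p=1}^nX_p/(1-X_p)$.

Inserting two equal parts does not change the alternating sum. If we also allow pairs of equal non-negative parts, each pair marked by $D$, then the generating function for $s$ parts in all is
\begin{equation}\label{eq:M}
M_s(D)=\sum_{n+2k=s}\frac{T_nD^k}{(Q;Q)_k}.
\end{equation}

\begin{proposition}\label{prop:key}
We have
\[
\sum_{s\ge0}M_s(D)A_s=\frac{(-aQ,-bQ,-a\eta D,-b\eta D;Q)_\infty}{(\xi,\ D,\ ab\eta D;Q)_\infty}.
\]
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{eq:leb}
\sum_{n\ge0}T_nP_n(z)=\frac{(-zQ;Q)_\infty}{(\xi;Q)_\infty}.
\end{equation}
This is a known refinement of Lebesgue's identity by the alternating sum; see Bessenrodt \cite{Be} and Chen, Hou and Sun \cite{CHS}. Letting two parameters tend to infinity in Rogers' ${}_6\phi_5$ sum \cite[(II.20)]{GR} gives
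\begin{equation}\label{eq:rogers}
\sum_{m\ge0}\frac{1-xQ^{2m}}{1-x}\,\frac{(x,y;Q)_m}{(Q,xQ/y;Q)_m}\Bigl(\frac{xQ}{y}\Bigr)^mQ^{m^2-m}=\frac{(xQ;Q)_\infty}{(xQ/y;Q)_\infty}.
\end{equation}
For $m\ge1$, the terms $n=2m-1$ and $n=2m$ of \eqref{eq:leb} add up to
\[
T_{2m-1}P_{2m-1}(z)\,\frac{1+zQ^{2m}}{1-Q^m}
=\frac{1+zQ^{2m}}{1+z}\,\frac{(-z,-z\eta;Q)_m}{(Q,\xi;Q)_m}\,\xi^mQ^{m^2-m}.
\]
So \eqref{eq:leb} is the case $x=-z$, $y=-z\eta$ of \eqref{eq:rogers}.

Next, $P_{n+2k}(z)=(-z\eta,-zQ;Q)_kP_n(zQ^k)$. By \eqref{eq:leb} and the $q$-binomial theorem,
\begin{align*}
\sum_{s\ge0}M_s(D)P_s(z)
&=\sum_{k\ge0}\frac{(-z\eta,-zQ;Q)_kD^k}{(Q;Q)_k}\cdot\frac{(-zQ^{k+1};Q)_\infty}{(\xi;Q)_\infty}\\
&=\frac{(-zQ;Q)_\infty}{(\xi;Q)_\infty}\sum_{k\ge0}\frac{(-z\eta;Q)_kD^k}{(Q;Q)_k}
=\frac{(-zQ,-z\eta D;Q)_\infty}{(\xi,D;Q)_\infty}.
\end{align*}
The sums converge as formal series in $q$ and $D$. Since $\Lambda$ acts on each power of $z$ separately, we may apply it term by term. Lemma \ref{lem:words} and \eqref{eq:mehler}, with $x=Q$ and $y=\eta D$, finish the proof.
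\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By \eqref{eq:split}, $\lambda$ is a jagged partition exactly when $\pi$ is a partition into $s$ positive parts. Tight pairs of $\lambda$ correspond to adjacent equal parts of $\pi$, so a value occurring $m$ times in $\pi$ contributes $\lfloor m/2\rfloor$ to $k(\lambda)$. Thus $\pi$ splits uniquely into a partition with distinct parts and $k(\lambda)$ pairs of equal positive parts. The word $w$ is chosen independently of $\pi$. The left-hand side of \eqref{eq:main} is therefore $\sum_sM_s(dQ)A_s$, and Proposition \ref{prop:key} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:perfect}]
Carry the overlines of $\lambda\in\OO$ over to $\pi$. By \eqref{eq:split}, the result is an arbitrary partition into non-negative parts in which the last occurrence of a positive value may be overlined. We have $\lambda\in\mathcal P$ exactly when every value has an even number of non-overlined occurrences in $\pi$. The generating function of $\mathcal P$ is thus $\sum_sM_s(d^2)A_s$ at $c=1$. Now use Proposition \ref{prop:key} and $1/(q;q^2)_\infty=(-q)_\infty$.
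\end{proof}

\section{Generalized staircases and the proof of Theorem \ref{th:three}}\label{sec:three}

In this section and the next, $c=1$. For a set $I=\{p_1>p_2>\cdots\}$ write $\alt(I)=p_1-p_2+\cdots$, and let
\[
W_N=\sum_{I\subseteq\{1,\dots,N\}}d^{\alt(I)}\prod_{p\le N,\ p\notin I}q^p .
\]

\begin{lemma}\label{lem:W}
We have
\[
\sum_{N\ge0}\frac{q^{\binom{N+1}{2}}W_Nz^N}{(Q;Q)_N}=(-zQ,-zdq;Q)_\infty
\qquad\text{and}\qquad
\sum_{N\ge0}\frac{W_NG_N}{(-q)_N}=\Pi_d .
\]
\end{lemma}

\begin{proof}
Sending $w\in\{a,b\}^N$ to $I=\{p:w_p\ne w_{p+1}\}$ is a bijection onto the subsets of $\{1,\dots,N\}$. Because $w_{N+1}=a$, the number of letters $b$ is $j=\alt(I)$. For these words,
\[
E_p=[p\notin I]+[w_p=b]-[w_{p+1}=b],
\]
where a bracket is $1$ if its condition holds and $0$ otherwise. Hence $|\nu(w)|=j+\sum_{p\notin I}p$.

These words make up the part of $A_N$ of degree $N$ in $a,b$, which is $q^{\binom{N+1}{2}}H_N(a,b)$ by Lemma \ref{lem:words}. It follows that $W_N=q^{\binom{N+1}{2}}H_N(1,d/q)$. The case $x=Q$, $y=0$ of \eqref{eq:mehler} is
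\[
\sum_{N\ge0}\frac{Q^{\binom{N+1}{2}}H_N(a,b)}{(Q;Q)_N}=(-aQ,-bQ;Q)_\infty .
\]
Taking $(a,b)=(z,zd/q)$ gives the first identity. Applying $\Lambda$ to the first identity gives the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:three}]
We remove a generalized staircase as in \cite{DL}. If $J$ is the set of overlined positions of $\lambda\in\OO$, put $\mu_p=\lambda_p-\#\{r\in J:r\ge p\}$. This lowers the excess by $1$ at the positions in $J$. So $\lambda\mapsto(\mu,J)$ is a bijection onto the pairs consisting of a sequence counted by $f_s$ and a subset of $\{1,\dots,s\}$, and $|\lambda|=|\mu|+\sum_{p\in J}p$.

Fix $N=i+j$ and $t$. By \eqref{eq:f}, the sequences $\mu$ contribute $G_N/(q)_t$. The overlines in the first $N$ positions contribute $W_N$, and those in the other positions contribute $V_{N,t}=\prod_{p=N+1}^{N+t}(e+q^p)$. The $q$-binomial theorem gives
\begin{equation}\label{eq:V}
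\sum_{t\ge0}\frac{V_{N,t}z^t}{(q)_t}=\frac{(-zq^{N+1})_\infty}{(ez)_\infty}.
\end{equation}
Taking $z=1$ and using Lemma \ref{lem:W}, we find that the generating function of $\OO$ is
\[
\sum_{N\ge0}W_NG_N\frac{(-q^{N+1})_\infty}{(e)_\infty}=\frac{(-q)_\infty}{(e)_\infty}\Pi_d .
\]
The set $\OO_3$ is defined by $\beta=0$, so it corresponds to $e=0$.

The condition defining $\OO_1$ says that $s\in J$ whenever $\mu$ has a part $0_u$. By the last paragraph of Section \ref{sec:words}, the sequences $\mu$ without such a part contribute $q^tG_N/(q)_t$. Those with one, for which $t\ge1$, contribute $G_N/(q)_{t-1}$. The sum over $t$ becomes
\[
\sum_{t\ge0}\frac{q^tV_{N,t}}{(q)_t}+\sum_{t\ge1}\frac{q^{N+t}V_{N,t-1}}{(q)_{t-1}}
=(1+q^{N+1})\frac{(-q^{N+2})_\infty}{(eq)_\infty}=\frac{(-q^{N+1})_\infty}{(eq)_\infty},
\]
and we conclude as for $\OO$.

In $\OO_2$, only the first $i$ parts may be non-overlined. We therefore take $e=0$ and replace $W_N$ by $q^{\binom{N+1}{2}-\binom{i+1}{2}}W_i$. The coefficient of $a^ib^j$ is then
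\[
(-q)_\infty\frac{Q^{\binom{N+1}{2}-ij}q^{-\binom{i+1}{2}}W_i}{(Q;Q)_i(Q;Q)_j}
=(-q)_\infty\,\frac{q^{\binom{i+1}{2}}W_i}{(Q;Q)_i}\cdot\frac{Q^{\binom{j+1}{2}}}{(Q;Q)_j}.
\]
Lemma \ref{lem:W} evaluates the sum over $i$, and the sum over $j$ is $(-bQ;Q)_\infty$.
\end{proof}

\section{Arbitrary staircases and the proof of Theorem \ref{th:unique}}\label{sec:unique}

We first justify a claim from the introduction. A rule on overlines and excesses that ignores the colors is a restriction on the overpartition $\pi$ alone. Let $m_s/(q)_s$ be the generating function of the allowed $\pi$ with $s$ parts. By \eqref{eq:split}, the allowed $\lambda$ have generating function $\sum_sm_sf_s$. Every part of $\pi$ carries a factor $d$ or $q$, so $m_s\to0$. If all fully overlined sequences are allowed, then $(m_s)$ is a staircase.

The proof of Theorem \ref{th:unique} rests on a partial converse to the $q$-Mehler formula. Let $R=\C[[d,q]]$.

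\begin{lemma}\label{lem:converse}
Let $S\in R[[a,b]]$ satisfy \eqref{eq:pde} and $S(0,0)=1$, and write $\log S=\sum s_{ij}a^ib^j$. Suppose that the pairs $(i,j)$ with $s_{ij}\ne0$ lie on finitely many lines through the origin. Then $\phi(a)=S(a/Q,0)/S(a,0)$ is a polynomial of degree at most $2$.
\end{lemma}

\begin{proof}
Equation \eqref{eq:pde} says that
\begin{equation}\label{eq:UV}
b(1-U)=a(1-V),
\end{equation}
where
\[
U=\exp\sum(Q^{-i}-1)s_{ij}a^ib^j,\qquad V=\exp\sum(Q^{-j}-1)s_{ij}a^ib^j .
\]
The coefficient of $b$ in \eqref{eq:UV} gives $\phi(a)=1+(Q^{-1}-1)\sum_is_{i1}a^{i+1}$. The points $(i,1)$ lie on different lines through the origin, so $\phi$ is a polynomial. Suppose that its leading term is $\kappa a^{r+1}$ with $r\ge2$. Then $s_{r1}\ne0$.

Let $\rho$ be the largest ratio $i/j$ with $j\ge1$ and $s_{ij}\ne0$, and give $a^ib^j$ the degree $i-\rho j$. Put
\[
L(a,b)=\exp\sum_{j\ge1,\ i=\rho j}s_{ij}a^ib^j\in R[[a,b]].
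\]
The series $U/\phi(a)$ and $V$ contain no monomial of positive degree. Their parts of degree $0$ are $U_0=L(a/Q,b)/L(a,b)$ and $V_0=L(a,b/Q)/L(a,b)$, and $V_0\ne1$.

The part of highest degree on the left of \eqref{eq:UV} is thus $-\kappa a^{r+1}bU_0$, of degree $r+1-\rho$. On the right it is $a(1-V_0)$, of degree $1$. Hence $\rho=r$ and
\[
L(a,b/Q)-L(a,b)=\kappa a^rb\,L(a/Q,b).
\]
Writing $L=\sum_nL_n(a^rb)^n$, we get $(Q^{-n}-1)L_n=\kappa Q^{-r(n-1)}L_{n-1}$, so that
\[
L_n=\frac{\kappa^nQ^{\binom{n+1}{2}-r\binom n2}}{(Q;Q)_n}.
\]
Since $r\ge2$ and $\kappa\ne0$, the $q$-adic valuation of $L_n$ tends to $-\infty$. This contradicts $L_n\in R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:unique}]
(i) By \eqref{eq:M}, condition \eqref{eq:unique} means that $m_s=(q)_sM_s(\gamma d^r)$. In that case $\sum_sm_sf_s$ has product type by Proposition \ref{prop:key}.

Conversely, suppose that $F=\sum_sm_sf_s$ has product type. We work in $\C((q))[[d]]$, where convergence means $q$-adic convergence of the coefficient of each power of $d$. By \eqref{eq:f},
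\begin{equation}\label{eq:theta}
F=\sum_{N\ge0}\theta_NG_N,\qquad\text{where}\quad\theta_N=\sum_{t\ge0}\frac{m_{N+t}}{(q)_t}.
\end{equation}
Since $m_s\to0$, Euler's expansions of $(z)_\infty$ and $1/(z)_\infty$ give the inverse relation
\begin{equation}\label{eq:inv}
m_N=\sum_{t\ge0}\frac{(-1)^tq^{\binom t2}\theta_{N+t}}{(q)_t}.
\end{equation}

The series $\theta_0$ is a unit of $R$, and Lemma \ref{lem:converse} applies to $S=F/\theta_0$. At $d=0$ we have $S(a,0)=(-aQ;Q)_\infty$ and $\phi(a)=1+a$. By Hensel's lemma,
\[
\phi(a)=(1+ax/Q)(1+ay/Q)
\]
for some $x,y\in\C((q))[[d]]$ with $x\equiv Q$ and $y\equiv0$ modulo $d$. As $\phi$ determines $S(a,0)$, we obtain $S(a,0)=(-ax,-ay;Q)_\infty$. The coefficient of $a^nb^0$ in $\log F$, for $n\ge1$, is then
\[
\frac{(-1)^{n-1}(x^n+y^n)}{n(1-Q^n)}.
\]

If $x\neq Q$, let $d^h$ be the lowest power of $d$ in $x-Q$. Then $a^nd^h$ occurs in $\log F$ for every $n>h$, and these exponents lie on infinitely many lines. So $x=Q$. If $y$ involves two powers of $d$, let $d^r$ and $d^h$, with $r<h$, be the lowest two. Then $a^nd^{rn+h-r}$ occurs for every $n\ge1$, which is again impossible. So $y=q\gamma d^r$ with $r\ge1$ and $\gamma\in\C((q))$, possibly zero.

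Now let $m'_s=(q)_sM_s(\gamma d^r)$, which also tends to $0$, and define $F'$ and $\theta'_N$ from it as in \eqref{eq:theta}. Proposition \ref{prop:key} gives $F'(a,0)/\theta_0'=(-aQ,-ay;Q)_\infty=F(a,0)/\theta_0$. Hence $\theta_N=K\theta'_N$ for all $N$, where $K=\theta_0/\theta_0'$. By \eqref{eq:inv}, $m_s=Km_s'$, and the case $s=0$ gives $K=1$. Finally, $m_2=q^3+(1-q)\gamma d^r$ lies in $R$, so $\gamma\in\C[[q]]$.

(ii) We have $\Sigma_d(a,b)=\sum_Nd^N(-q/d)_NG_N/(-q)_N$. If this series has product type, then Lemma \ref{lem:converse} gives
\[
\Sigma_d(a/Q,0)=(1+\phi_1a+\phi_2a^2)\Sigma_d(a,0)
\]
for some $\phi_1,\phi_2$. Write $\Sigma_d(a,0)=\sum_Nh_Na^N/(Q;Q)_N$, so that $h_N=q^N(d+q^N)h_{N-1}\ne0$. Comparing coefficients gives $\phi_1=1+d/q$ and
\[
Q^{-N-1}h_{N+1}=\phi_1h_N+\phi_2(1-Q^N)h_{N-1}\qquad(N\ge1).
\]
This simplifies to $q\phi_2=d(d+q^N)/(1+q^N)$. The cases $N=1$ and $N=2$ agree only if $d(1-d)=0$.
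\end{proof}

\section{Dilations and examples}\label{sec:ex}

\begin{proof}[Proofs of Corollaries \ref{cor:1} and \ref{cor:2}]
By the last paragraph of Section \ref{sec:words}, the parts of $\nu(w)$ are non-negative and its $b$-parts are positive. In a jagged partition, the $a$- and $u$-parts are therefore at least $1$, and the $b$-parts are at least $2$. The map
\[
m_a\mapsto3m-3+r,\qquad m_b\mapsto3m-3-r,\qquad m_u\mapsto3m
\]
sends these colored integers bijectively onto the positive integers. The only one of them that cannot be the last part is $1_a$, whose image is $r$.

For $r=1$ and $r=2$, the matrix $C$ becomes
\[
\begin{pmatrix}6&2&4\\4&6&5\\5&4&3\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}6&4&5\\2&6&4\\4&5&3\end{pmatrix}.
\]
Both express the difference conditions of Theorem \ref{th:cap}, and lowering their entries by $3$ gives the conditions of Corollary \ref{cor:1}. Under $(q,a,b)\mapsto(q^3,aq^{r-3},bq^{-r-3})$, the product in \eqref{eq:main} becomes
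\begin{equation}\label{eq:dil}
\frac{(-aq^{3+r},-bq^{3-r},-adq^{6+r}/c,-bdq^{6-r}/c;q^6)_\infty}{(cq^3,\ dq^6,\ abdq^3/c;q^6)_\infty}.
\end{equation}
Taking $c=1$ proves Corollary \ref{cor:1}, with the roles of $i$ and $j$ exchanged when $r=2$.

For Corollary \ref{cor:2}, take $r=1$, $a=b=1$ and $d=0$. Then \eqref{eq:dil} is the reciprocal of $(q^2,q^{10};q^{12})_\infty(cq^3;q^6)_\infty$. In \eqref{eq:ell} we may replace $w_{s+1}=a$ by $w_{s+1}=u$ without changing $\ell$. An odd position $p$ contributes to $3\ell$ the dilated difference $\lambda_p-\lambda_{p+1}$ minus the $(w_p,w_{p+1})$ entry of
\[
\begin{pmatrix}6&2&4\\4&6&2\\2&4&0\end{pmatrix},
\]
and this entry is $g(\lambda_p,\lambda_{p+1})$.
\end{proof}

To illustrate Theorem \ref{th:main}, the coefficient of $abq^5$ in the product is $c+cd+3d/c+d^2/c$. The six jagged partitions concerned are
\[
(3_a,2_b),\quad(2_u,1_a,2_b),\quad(3_b,2_a),\quad(2_a,3_b),\quad(2_a,1_u,2_b),\quad(1_u,1_u,1_a,2_b).
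\]
Their weights $c^\ell d^k$ are $c$, $cd$, $d/c$, $d/c$, $d/c$ and $d^2/c$.

For Corollary \ref{cor:1} with $r=1$ and $n=9$, there are twelve objects on each side.
\[
\begin{array}{c|l|l}
k&\text{counted by }\mathcal C_1&\text{counted by }\mathcal D_1\\ \hline
0&(9),\ (7,2),\ (6,3)&(9),\ (4,3,2),\ (3,3,3)\\[2pt]
1&(5,4),\ (4,5),\ (6,1,2),&(9'),\ (7,2),\ (5,4),\\
 &(4,3,2),\ (3,3,3),\ (4,2,1,2)&(3,3,3'),\ (6,3),\ (4,3',2)\\[2pt]
2&(3,3,1,2),\ (3,1,2,1,2)&(6,3'),\ (3,3',3')\\[2pt]
3&(1,2,1,2,1,2)&(3',3',3')
\end{array}
\]

For Corollary \ref{cor:2} with $n=15$, the partitions
\[
(15),\ (13,2),\ (12,3),\ (11,4),\ (10,5),\ (9,6),\ (9,4,2)
\]
have $\ell=5,3,3,1,1,1,1$. Writing multiplicities as exponents, these are the numbers of odd parts in
\[
(3^5),\ (9,3^2),\ (3^3,2^3),\ (15),\ (10,3,2),\ (9,2^3),\ (3,2^6).
\]

\section{Concluding remarks}\label{sec:end}

Theorem \ref{th:unique}(i) concerns rules that ignore the colors, and some such hypothesis is needed. Indeed, the case $d=0$ of Theorem \ref{th:three} shows that requiring the first $i+j$ parts to be overlined multiplies the product of Theorem \ref{th:aag} by $1/(e)_\infty$. However, our determination of $x$ and $y$ used only that $F=\sum_N\theta_NG_N$ with $\theta_N\in R$, that $F$ has product type, and that $F$ reduces to Theorem \ref{th:aag} at $d=0$. So even if $m_s$ is allowed to depend on the number of $u$-parts, any product obtained is $\Pi_{\gamma d^r}$, with $\gamma\in\C((q))$, times a factor free of $a$ and $b$. We have not classified rules that depend on the individual colors.

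Two questions seem natural. First, our proof of Theorem \ref{th:main} is not bijective. After $(a,b)\mapsto(ac,bc)$, the product in \eqref{eq:main} is symmetric in $c$ and $dq$, and a bijection might explain why $k$ and $\ell+i+j$ can be exchanged. Second, it would be interesting to know whether the parameters $c$ and $d$ have counterparts in the families of \cite{AA,DK}.

\end{document}
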